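\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newcommand{\mb}{\mathbf}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof for Vector Gaussian Rate-Distortion\\
with Variable Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the lossy compression of a Gaussian vector for two decoders whose
side information is jointly Gaussian with the source but need not be degraded.
Unal and Wagner found the optimal rate for classes of instances under three
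kinds of distortion constraints. We derive all three results from one lower
bound, whose proof is a chain rule followed by two scalar maximum-entropy
estimates. It requires no single-letterization, no optimization over auxiliary
random variables, and no matrix inequalities.
\end{abstract}

\section{Introduction}

In the \emph{Heegard--Berger problem}~\cite{HB}, one message must describe a
source to two decoders that hold different side information. The optimal rate
is open in general. It is known when the side information is
degraded~\cite{HB}, when the source has two independent parts that are degraded
in opposite orders~\cite{Watanabe}, and in certain conditionally less noisy
cases~\cite{TOW}.

Unal and Wagner~\cite{UW} treated jointly Gaussian vectors with no degradedness
assumption. Their optimality results~\cite[Theorems~2--4]{UW} give the rate
under constraints on the component-wise mean square error (MSE), on the error
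covariance matrix, and on its trace. Their converse begins with a single-letter
\emph{Minimax bound} in three auxiliary random variables. They then show that
Gaussian auxiliaries suffice, using a matrix ``variance-drop'' lemma, and pass
to diagonal matrices using a further matrix inequality. The trace constraint
needs a separate converse with three more reduction lemmas. The Minimax
approach is generalized in~\cite{UWLP}. We know of no shorter proof of the
optimality results.

We shall prove these results under the same hypotheses and with none of these
steps. The point is to separate the components of the source \emph{first},
while still working with the code itself. Each decoder is given an extra noisy
look at the components on which it is weaker. The entropy of one component,
given the message and the enhanced side information, is then the same number at
both decoders. It can be bounded from either decoder's reconstruction by a
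scalar linear estimate, and we keep the better bound. Only the $2k$
component-wise errors of the code enter, $k$ being the source dimension, so one
argument serves all three distortion measures.

The ingredients are not new. Enhancement comes from the broadcast
channel~\cite{WSS} and was applied to this problem in~\cite{Watanabe}. The
particular enhancement that we use, its realization as an extra observation,
the resulting split of the rate into two terms, and the form of the optimal
test channels all appear in~\cite{UW}. Maximum-entropy bounds combined with
linear estimates are standard in Gaussian converses; see~\cite{HB,TD,WCW}. Our
contribution is the direct component-wise argument and the single formula that
results. The only non-textbook result that we quote is the two-decoder coding
theorem of Heegard and Berger, which~\cite{UW} quotes as well.

Section~\ref{sec:def} sets up the problem, and Section~\ref{sec:lower} proves
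the lower bound. The optimality results are stated in Section~\ref{sec:opt} and
proved in Sections~\ref{sec:ach} and~\ref{sec:conv}. Section~\ref{sec:end}
notes an extension. We do not use the Minimax bound~\cite[Theorem~1]{UW}, but
the Appendix gives a shortened proof of it too.

\section{Problem Definition}
\label{sec:def}

The source $\mb X=(X_1,\dots,X_k)$ and the side information $\mb Y_1,\mb Y_2$
are zero-mean, jointly Gaussian, and i.i.d.\ in time. We write $K_{\mb X|O}$
for the error covariance of the estimate $E[\mb X|O]$, and call its inverse the
\emph{precision}. The matrices $K_{\mb X|\mb Y_i}$ are assumed invertible, and
$P_i=K_{\mb X|\mb Y_i}^{-1}$. Throughout, $i\in\{1,2\}$ indexes decoders,
$j\in\{1,\dots,k\}$ components, and $t$ time.

\begin{definition}
A \emph{code} consists of a message $J=f(\mb X^n)\in\{1,\dots,M\}$ and
reconstructions $\wh{\mb X}_i^n$ that are functions of $(J,\mb Y_i^n)$. Its
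\emph{rate} is $n^{-1}\log M$, and its \emph{error covariances} are
\[
C_i=\frac1n\sum_{t=1}^n
E\big[(\mb X_t-\wh{\mb X}_{it})(\mb X_t-\wh{\mb X}_{it})^T\big].
\]
\end{definition}

\begin{definition}
Let $\Gamma_1,\Gamma_2$ be linear maps that preserve the semidefinite order,
and let $\mb D=(D_1,D_2)$ with $D_i\succ0$. The \emph{rate-distortion function}
$R(\mb D)$ is the least $R$ such that, for every $\epsilon>0$, some code has
rate at most $R+\epsilon$ and $\Gamma_i(C_i)\preceq D_i+\epsilon I$ for both $i$.
\end{definition}

The classes solved in~\cite{UW} are the following.
\begin{enumerate}
\item \emph{MSE:} $\Gamma_i(C)$ is the diagonal part of $C$, the matrices $D_i$
and $K_{\mb X|\mb Y_i}$ are diagonal, and $D_i\preceq K_{\mb X|\mb Y_i}$.
\item \emph{Covariance:} $\Gamma_i(C)=C$ and $D_i=d_iI\preceq K_{\mb X|\mb Y_i}$.
\item \emph{Trace:} $\Gamma_i(C)=\Tr C$ and $D_i=d_i$, where
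$d_iI\preceq K_{\mb X|\mb Y_i}$.
\end{enumerate}
As in~\cite{UW}, we choose coordinates in which
\[
K:=P_2-P_1=\diag(A,B),
\]
where $A\succeq0$ and $B\prec0$ are diagonal, of sizes $l_1$ and $l_2$. In
Case~1 this only requires permuting the components. Cases~2 and~3 are invariant
under all orthogonal changes of coordinates.

\begin{notation}
Let $\cI_1=\{1,\dots,l_1\}$ and $\cI_2=\{l_1+1,\dots,k\}$, so that Decoder~$i$
is the weaker one on $\cI_i$. Put
\[
G_1=\diag(A,0),\qquad G_2=\diag(0,-B),\qquad P=P_1+G_1=P_2+G_2 .
\]
The diagonal entries of $G_i$ are denoted by $g_{ij}$. They are nonnegative,
and they vanish for $j\notin\cI_i$.
\end{notation}

\begin{notation}
For a pair $\Delta=(\Delta_1,\Delta_2)$ of diagonal matrices with diagonal
entries $\delta_{ij}>0$, put
\begin{equation}
\label{eq:F}
p_{ij}=\frac1{\delta_{ij}}+g_{ij},\qquad q_j=\max\{p_{1j},p_{2j}\},\qquad
F_i(\Delta)=\frac12\log|K_{\mb X|\mb Y_i}|
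+\frac12\sum_{j=1}^k\log\frac{q_j}{1+g_{ij}\delta_{ij}} .
\end{equation}
\end{notation}

We use two textbook facts. The first is Bayes' rule for jointly Gaussian
vectors: if $O\lra\mb X\lra O'$ and $K_{\mb X|O},K_{\mb X|O'}$ are invertible,
then
\begin{equation}
\label{eq:bayes}
K^{-1}_{\mb X|O,O'}=K^{-1}_{\mb X|O}+K^{-1}_{\mb X|O'}-K_{\mb X}^{-1}.
\end{equation}
In particular, observing $H\mb X$ in independent standard Gaussian noise adds
$H^TH$ to the precision. The second is the maximum-entropy bound~\cite{CT}.
Call $n^{-1}\sum_tE[\xi_t^2]$ the \emph{power} of a real sequence $\xi^n$. If
$\xi^n$ minus some function of $O$ has power at most $\sigma^2$, then
\begin{equation}
\label{eq:maxent}
h(\xi^n|O)\le\frac n2\log(2\pi e\sigma^2).
\end{equation}

\section{Lower Bound}
\label{sec:lower}

The following bound applies to every code. It uses none of the hypotheses of
Cases 1--3 beyond the fact that $K$ is diagonal.

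\begin{theorem}
\label{thm:lower}
If a code has $(C_i)_{jj}\le\delta_{ij}$ for all $i$ and $j$, then its rate is
at least $\max\{F_1(\Delta),F_2(\Delta)\}$.
\end{theorem}

\begin{proof}
Let $\mb Z_i=G_i^{1/2}\mb X+\mb N_i$, where $\mb N_i$ is standard Gaussian,
i.i.d.\ in time, and independent of the source and the side information. By the
chain rule, and since conditioning reduces entropy,
\begin{align}
\log M&\ge I(\mb X^n,\mb Z_i^n;J|\mb Y_i^n)\notag\\
&\ge\frac n2\log\big((2\pi e)^{2k}|K_{\mb X|\mb Y_i}|\big)
-\sum_{j=1}^k\Big[h(Z_{ij}^n|J,\mb Y_i^n)+h(X_j^n|J,\mb Y_i^n,\mb Z_i^n)\Big].
\label{eq:chain}
\end{align}
These entropies are finite, because conditioning on $J$ lowers an entropy by at
most $\log M$.

Fix $i$ and $j$, and write $g=g_{ij}$ and $\delta=\delta_{ij}$. The error
$\xi^n=X_j^n-\wh X_{ij}^n$ has power at most $\delta$ and is independent of
$N_{ij}^n$. Hence the sequences
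\[
\zeta^n:=Z_{ij}^n-\sqrt g\,\wh X_{ij}^n=\sqrt g\,\xi^n+N_{ij}^n
\qquad\text{and}\qquad
X_j^n-\wh X_{ij}^n-\frac{\sqrt g\,\delta}{1+g\delta}\,\zeta^n
=\frac{\xi^n-\sqrt g\,\delta N_{ij}^n}{1+g\delta}
\]
have powers at most $1+g\delta$ and $\delta/(1+g\delta)=1/p_{ij}$,
respectively. By \eqref{eq:maxent},
\begin{align}
h(Z_{ij}^n|J,\mb Y_i^n)&\le\frac n2\log\big(2\pi e(1+g_{ij}\delta_{ij})\big),
\label{eq:hz}\\
h(X_j^n|J,\mb Y_i^n,\mb Z_i^n)&\le\frac n2\log\frac{2\pi e}{p_{ij}}.
\label{eq:hx}
\end{align}

The left side of \eqref{eq:hx} does not depend on $i$. To see this, let
$\mu_i=E[\mb X|\mb Y_i,\mb Z_i]$. By \eqref{eq:bayes}, the precision of $\mb X$
given $(\mb Y_i,\mb Z_i)$ is $P_i+G_i=P$. Thus
$\mb X-\mu_i\sim\mathcal N(0,P^{-1})$ is independent of $(\mb Y_i,\mb Z_i)$,
and $\mu_i\sim\mathcal N(0,K_{\mb X}-P^{-1})$. Since $J$ is a function of
$\mb X^n$, the conditional law of $(\mb X^n,J)$ given $(\mb Y_i^n,\mb Z_i^n)$
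depends only on $\mu_i^n$, and the law of $(\mb X^n,J,\mu_i^n)$ is the same for
both $i$. So the left side of \eqref{eq:hx} equals $h(X_j^n|J,\mu_i^n)$, which
is the same for both $i$.

We may therefore replace $p_{ij}$ by $q_j$ in \eqref{eq:hx}. Substituting this
and \eqref{eq:hz} into \eqref{eq:chain} gives $\log M\ge nF_i(\Delta)$.
\end{proof}

\section{Optimality Results}
\label{sec:opt}

Let $\cD$ be the set of pairs $\Delta$ of positive definite diagonal matrices
with $\Gamma_i(\Delta_i)\preceq D_i$ for both $i$. One formula covers all three
classes.

\begin{theorem}
\label{thm:main}
In each of Cases 1--3,
\[
R(\mb D)=\min_{\Delta\in\cD}\max\{F_1(\Delta),F_2(\Delta)\}.
\]
\end{theorem}

The next two corollaries restate it in the forms given in~\cite{UW}. For a
$k\times k$ matrix $C$, let $(C)_{l_1}$ and $[C]_{l_2}$ be its diagonal blocks
on $\cI_1$ and $\cI_2$, and likewise for the two parts of a vector. Minima of
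diagonal matrices are taken entrywise, and empty determinants equal one.

\begin{corollary}[{\cite[Theorems 2 and 3]{UW}}]
\label{cor:closed}
In Cases 1 and 2, let $\wh D_1=(D_1^{-1}+K)^{-1}$, $\wt D_2=(D_2^{-1}-K)^{-1}$,
and
$\Pi=\big|\min\{(\wh D_1)_{l_1},(D_2)_{l_1}\}\big|\,
\big|\min\{[D_1]_{l_2},[\wt D_2]_{l_2}\}\big|$. Then
\[
R(\mb D)=\max\left\{
\frac12\log\frac{|K_{\mb X|\mb Y_1}|\,|(\wh D_1)_{l_1}|}{|(D_1)_{l_1}|\,\Pi},\
\frac12\log\frac{|K_{\mb X|\mb Y_2}|\,|[\wt D_2]_{l_2}|}{|[D_2]_{l_2}|\,\Pi}
\right\}.
\]
\end{corollary}

\begin{corollary}[{\cite[Theorem 4]{UW}}]
\label{cor:trace}
In Case 3, let $\mathcal C$ be the set of triples $(\mb W,\mb U,\mb V)$,
jointly Gaussian with $(\mb X,\mb Y_1,\mb Y_2)$, such that
\begin{enumerate}
\item[(a)] $(\mb W,\mb U,\mb V)\lra\mb X\lra(\mb Y_1,\mb Y_2)$;
\item[(b)] $\mb U\perp(\mb X)_{l_1}\,|\,(\mb W,\mb Y_1)$ and
$\mb V\perp[\mb X]_{l_2}\,|\,(\mb W,\mb Y_2)$;
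\item[(c)] $K_{\mb X|\mb W,\mb Y_1}$, $K_{\mb X|\mb W,\mb Y_2}$,
$K_{\mb X|\mb W,\mb U,\mb Y_1}$, and $K_{\mb X|\mb W,\mb V,\mb Y_2}$ are diagonal;
\item[(d)] $\Tr\Sigma_i\le d_i$ for both $i$, where
\[
\Sigma_1=\diag\big((K_{\mb X|\mb W,\mb Y_1})_{l_1},
[K_{\mb X|\mb W,\mb U,\mb Y_1}]_{l_2}\big),\qquad
\Sigma_2=\diag\big((K_{\mb X|\mb W,\mb V,\mb Y_2})_{l_1},
[K_{\mb X|\mb W,\mb Y_2}]_{l_2}\big).
\]
\end{enumerate}
Then $R(\mb D)=\min_{\mathcal C}\max\{R_1,R_2\}$, where
\[
R_1=\frac12\log\frac{|K_{\mb X|\mb Y_1}|}
{|I+A(\Sigma_1)_{l_1}|\,|(\Sigma_2)_{l_1}|\,|[\Sigma_1]_{l_2}|},\qquad
R_2=\frac12\log\frac{|K_{\mb X|\mb Y_2}|}
{|I-B[\Sigma_2]_{l_2}|\,|(\Sigma_2)_{l_1}|\,|[\Sigma_1]_{l_2}|}.
\]
\end{corollary}

\section{Achievable Scheme}
\label{sec:ach}

We quote the classical two-decoder coding theorem in its Gaussian
form.\footnote{See \cite{TCG} on the validity of the two-decoder case, and
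\cite[Proposition~1]{Watanabe} for several distortion constraints per decoder.
The usual passage from finite alphabets to Gaussian vectors by quantization is
written out in \cite[Theorem~2]{UWLP}. A matrix constraint is enforced to
within $\epsilon I$ by finitely many scalar distortion measures
$(v^T(x-\hat x))^2$, with $v$ in a fine net of the unit sphere.}

\begin{theorem}[{Heegard and Berger \cite[Theorem 2]{HB}}]
\label{thm:HB}
Let $(\mb W,\mb U,\mb V)$ be jointly Gaussian with $(\mb X,\mb Y_1,\mb Y_2)$.
Suppose that $(\mb W,\mb U,\mb V)\lra\mb X\lra(\mb Y_1,\mb Y_2)$,
$\Gamma_1(K_{\mb X|\mb W,\mb U,\mb Y_1})\preceq D_1$, and
$\Gamma_2(K_{\mb X|\mb W,\mb V,\mb Y_2})\preceq D_2$. Then
\[
R(\mb D)\le\max_i I(\mb X;\mb W|\mb Y_i)
+I(\mb X;\mb U|\mb W,\mb Y_1)+I(\mb X;\mb V|\mb W,\mb Y_2).
\]
\end{theorem}

Following~\cite{UW}, we let the common description $\mb W$ meet the weaker
decoder's target on each component. The private descriptions then supply
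whatever the stronger decoder still lacks.

\begin{proposition}
\label{prop:ach}
In each of Cases 1--3, $R(\mb D)\le\max\{F_1(\Delta),F_2(\Delta)\}$ for every
$\Delta\in\cD$.
\end{proposition}

\begin{proof}
For $j\in\cI_i$ put $s_j=p_{ij}$, and let $S=\diag(s_1,\dots,s_k)$. We first
check that
\begin{equation}
\label{eq:SP}
S\succeq P.
\end{equation}
In Case~1, $P$ is diagonal, and $s_j\ge(P_i)_{jj}+g_{ij}=P_{jj}$ for
$j\in\cI_i$. In Cases~2 and~3, choose $i$ with $d_i=\max\{d_1,d_2\}$. Every
entry of $\Delta_1$ and $\Delta_2$ is at most $d_i$, and $g_{ij}=0$ outside
$\cI_i$. Hence $s_j\ge1/d_i+g_{ij}$ for all $j$, and
$S\succeq d_i^{-1}I+G_i\succeq P_i+G_i=P$.

With independent standard Gaussian noise vectors $\mb N$ and $\mb N'$, set
\[
\mb W=(S-P)^{1/2}\mb X+\mb N,\qquad
\mb U=\big(\sqrt{q_j-s_j}\,X_j+N_j'\big)_{j\in\cI_2},\qquad
\mb V=\big(\sqrt{q_j-s_j}\,X_j+N_j'\big)_{j\in\cI_1}.
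\]
By \eqref{eq:bayes}, the precision given $(\mb W,\mb Y_i)$ is $P_i+S-P=S-G_i$.
It is diagonal, with entries $1/\delta_{ij}$ on $\cI_i$ and $s_j$ elsewhere.
Decoder $i$'s private description raises the latter entries to
$q_j\ge1/\delta_{ij}$. Its final error covariance is therefore diagonal, with
entries
\begin{equation}
\label{eq:final}
\delta_{ij}\quad(j\in\cI_i),\qquad 1/q_j\le\delta_{ij}\quad(j\notin\cI_i).
\end{equation}
So Theorem~\ref{thm:HB} applies. The information terms in it are
\[
I(\mb X;\mb W|\mb Y_i)=\frac12\log|K_{\mb X|\mb Y_i}|
+\frac12\sum_j\log(s_j-g_{ij}),\qquad
I(\mb X;\mb U|\mb W,\mb Y_1)+I(\mb X;\mb V|\mb W,\mb Y_2)
=\frac12\sum_j\log\frac{q_j}{s_j}.
\]
They add up to $F_i(\Delta)$, because
$(s_j-g_{ij})/s_j=1/(1+g_{ij}\delta_{ij})$ for every $j$.
\end{proof}

\section{Converse Results}
\label{sec:conv}

It remains to remove the slack in the definition of $R(\mb D)$ and to translate
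the notation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ach}, $R(\mb D)$ is finite, and it suffices to find
$\Delta\in\cD$ with $\max_iF_i(\Delta)\le R(\mb D)$. For $0<\epsilon<1$, take a
code of rate at most $R(\mb D)+\epsilon$ with
$\Gamma_i(C_i)\preceq D_i+\epsilon I$, and put
$\delta_{ij}^\epsilon=(C_i)_{jj}+\epsilon$. In all three cases
$\Gamma_i(\Delta_i^\epsilon)\preceq D_i+(k+1)\epsilon I$, so the
$\delta_{ij}^\epsilon$ are bounded above. Theorem~\ref{thm:lower} and
$q_j\ge p_{ij}$ give
\[
R(\mb D)+\epsilon\ge F_i(\Delta^\epsilon)
\ge\frac12\log\frac{|K_{\mb X|\mb Y_i}|}{|\Delta_i^\epsilon|},
\]
so they are also bounded away from zero. Any limit point of $\Delta^\epsilon$
as $\epsilon\to0$ thus lies in $\cD$, and it has the required property by
continuity of $F_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
Both $F_1$ and $F_2$ are nonincreasing in every $\delta_{ij}$, so the minimum
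is attained at $\Delta=\mb D$. There $\prod_jq_j=1/\Pi$, while
$\prod_j(1+g_{ij}\delta_{ij})$ equals $|(D_1)_{l_1}|/|(\wh D_1)_{l_1}|$ for
$i=1$ and $|[D_2]_{l_2}|/|[\wt D_2]_{l_2}|$ for $i=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trace}]
Apply the construction in Proposition~\ref{prop:ach} to a minimizer $\Delta$.
The resulting triple satisfies (a) and (c). It satisfies (b) because the
components of $\mb X$ are independent given $(\mb W,\mb Y_i)$. The entries of
$\Sigma_i$ are those in \eqref{eq:final}, so (d) holds and $R_i=F_i(\Delta)$.
Thus the value $R(\mb D)$ is attained on $\mathcal C$.

Conversely, take any triple in $\mathcal C$ for which $R_1$ and $R_2$ are
finite. Then $K_{\mb X|\mb W}$ is invertible, since otherwise the four matrices
in (c) would have a zero in a common diagonal position, making $R_i$ infinite.
By \eqref{eq:bayes}, the matrices $K_{\mb X|\mb W,\mb Y_i}$ are invertible and
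\[
K^{-1}_{\mb X|\mb W,\mb Y_1}+G_1=K^{-1}_{\mb X|\mb W,\mb Y_2}+G_2 .
\]
The remaining entries of $\Sigma=(\Sigma_1,\Sigma_2)$ are positive because
$R_i$ is finite, so $\Sigma\in\cD$. Evaluate \eqref{eq:F} at $\Delta=\Sigma$.
For $j\in\cI_1$, the last display gives
$p_{1j}=(K^{-1}_{\mb X|\mb W,\mb Y_2})_{jj}\le1/(\Sigma_2)_{jj}=p_{2j}$, so
$q_j=1/(\Sigma_2)_{jj}$. Likewise $q_j=1/(\Sigma_1)_{jj}$ for $j\in\cI_2$.
Hence $R_i=F_i(\Sigma)$, and $\max\{R_1,R_2\}\ge R(\mb D)$ by
Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding Remarks}
\label{sec:end}

The hypotheses that compare $D_i$ with $K_{\mb X|\mb Y_i}$, and the diagonality
of $K_{\mb X|\mb Y_i}$ in Case~1, served only to establish \eqref{eq:SP}. So
suppose merely that $K$, $D_1$, and $D_2$ are diagonal and that \eqref{eq:SP}
holds at $\Delta=\mb D$. The same proof gives $R(\mb D)=\max_iF_i(\mb D)$ under
either the MSE or the covariance constraint. In particular, the MSE formula
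remains valid for conditionally dependent components at all sufficiently small
distortions, provided that $K$ is diagonal. We make no claim of tightness when
\eqref{eq:SP} fails.

\appendix[The Minimax Bound]

Here $\Gamma_i$ and $D_i\succ0$ are arbitrary. The auxiliary random variables
below are those of~\cite{UW}. The saving is that one time-sharing step replaces
the convexity lemma and the continuity argument used there.

\begin{theorem}[{\cite[Theorem 1]{UW}}]
For every $\mb Y$ with $\mb X\lra\mb Y\lra(\mb Y_1,\mb Y_2)$,
\[
R(\mb D)\ge\inf\max\big\{
I(\mb X;\mb W,\mb U|\mb Y_1)+I(\mb X;\mb V|\mb W,\mb U,\mb Y),\
I(\mb X;\mb W,\mb V|\mb Y_2)+I(\mb X;\mb U|\mb W,\mb V,\mb Y)\big\},
\]
where the infimum is over all
$(\mb W,\mb U,\mb V)\lra\mb X\lra(\mb Y,\mb Y_1,\mb Y_2)$ with
$\Gamma_1(K_{\mb X|\mb W,\mb U,\mb Y_1})\preceq D_1$ and
$\Gamma_2(K_{\mb X|\mb W,\mb V,\mb Y_2})\preceq D_2$.
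\end{theorem}

\begin{proof}
Fix a finite quantizer for $\mb X$ that is fine enough to achieve distortions
$D_i/2$. Given $m$, choose $\epsilon\le1/m$ with $m\epsilon I\preceq D_i/2$ for
both $i$. Use a code of rate at most $R(\mb D)+\epsilon$ and distortions
$D_i+\epsilon I$ on $m$ blocks, and the quantizer on one more block. The
combined code has $\Gamma_i(C_i)\preceq D_i$, and its rate is at most
$R(\mb D)+o(1)$ as $m\to\infty$. It therefore suffices to bound the rate of a
code that meets the constraints with no slack.

For such a code, let $\tau$ be an independent uniform time index, and let
$\setminus\tau$ denote all other times. Put $\mb W=(J,\tau)$,
$\mb U=\mb Y_{1,\setminus\tau}$, and $\mb V=\mb Y_{2,\setminus\tau}$, and take
$(\mb X,\mb Y,\mb Y_1,\mb Y_2)$ at time $\tau$. The Markov condition holds. So
do the distortion constraints, since $(\mb W,\mb U,\mb Y_1)$ and
$(\mb W,\mb V,\mb Y_2)$ determine the two reconstructions at time $\tau$.

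For i.i.d.\ pairs $(O_t,O_t')$, the chain rule gives
$I(O^n;J|O'^n)\ge nI(O_\tau;J,\tau,O'_{\setminus\tau}|O'_\tau)$. Applying this
twice,
\begin{align*}
\frac1n\log M
&\ge\frac1nI(\mb Y^n;J|\mb Y_1^n)
+\frac1nI(\mb X^n;J|\mb Y^n,\mb Y_1^n,\mb Y_2^n)\\
&\ge I(\mb Y;\mb W,\mb U|\mb Y_1)
+I(\mb X;\mb W,\mb U,\mb V|\mb Y,\mb Y_1,\mb Y_2)\\
&=I(\mb X,\mb Y;\mb W,\mb U|\mb Y_1)+I(\mb X;\mb V|\mb W,\mb U,\mb Y),
\end{align*}
where the equality uses
$(\mb X,\mb W,\mb U,\mb V)\lra\mb Y\lra(\mb Y_1,\mb Y_2)$. The last line is at
least the first term in the maximum. The second term follows by symmetry, with
the same triple.
\end{proof}

\end{document}
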